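# Multi-Echelon Lot Sizing: Approximation Schemes Beyond the 98% Guarantee, and Their Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multi-echelon lot sizing, the facilities of an acyclic production and distribution network face constant demand rates and time their orders to balance setup costs against holding costs. Since the mid-1980s, the best known guarantee against arbitrary dynamic policies has been that of power-of-2 policies, $1/(\sqrt2\ln 2)\approx 1.0201$, due to Roundy [Mathematics of Operations Research, 1986]. Even for assembly and distribution systems, it has been unknown whether the optimum can be approached arbitrarily closely in polynomial time.

We answer this question. We give a deterministic polynomial-time approximation scheme for networks of bounded treewidth, which include serial, assembly and distribution systems of any depth, and for minor-free networks with a bounded number of echelons. We also prove that general networks admit no such scheme unless $\mathrm P=\mathrm{NP}$, even with three echelons. Both results hold against all dynamic policies, with or without a fixed base period.

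**Keywords:** Multi-echelon inventory, approximation schemes, power-of-2 policies, dynamic policies, hardness of approximation.

## 1 Introduction

This paper studies how closely one can approximate the optimal policy of a multi-echelon inventory system with constant demand rates. Optimal policies in such systems may order at uneven intervals, and a supplier may order more often than its customer. Power-of-2 policies avoid these complications at a loss of about 2%. We show that this loss can be made arbitrarily small on all of the classical network structures, and that it cannot be made arbitrarily small in general.

The subject has a large literature, surveyed by Muckstadt and Roundy (1993) and Zipkin (2000). Section 1.1 defines the model, Section 1.2 reviews the work closest to ours, and Section 1.3 states our results.

### 1.1 Model formulation

**Network and costs.** We are given a directed acyclic graph on a set $V$ of $n$ facilities. An arc $(i,j)$ means that $i$ supplies $j$: each unit made at $j$ consumes $a_{ij}>0$ units made at $i$. Facility $i$ faces external demand at a constant rate $d_i\ge0$. It pays $K_i>0$ per order and $h_i$ per unit of inventory per unit of time. As usual, the echelon holding rates $e_j=h_j-\sum_i a_{ij}h_i$ are nonnegative. All data are rational, and $|\mathcal I|$ denotes the input length.

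**Policies.** A policy gives each facility a set $S_i\subseteq[0,\infty)$ of order times, finite on bounded intervals, and a quantity for each order. Orders are filled instantly and there is no initial stock. If $X_i(t)$ is the quantity ordered by $i$ during $[0,t]$, its inventory is
$$I_i(t)=X_i(t)-d_it-\sum_j a_{ij}X_j(t),$$
which must be nonnegative at all times. The cost of a policy is the upper limit of its average setup and holding cost over $[0,Z)$ as $Z\to\infty$. We write $\mathrm{OPT}$ for the infimum of this cost over all policies.

This is the *variable-base* model. In the *fixed-base* model, order times must be integers. An approximation scheme returns a policy together with an upper bound on its cost that is at most $(1+\epsilon)\mathrm{OPT}$.

**Routes.** A *route* is a sequence $\pi=(i_1,\dots,i_p)$, with $p\ge1$ and $d_{i_1}>0$, in which each facility supplies the preceding one. Its flow rate and holding rate are
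$$\lambda_\pi=d_{i_1}\prod_{k<p}a_{i_{k+1}i_k}\qquad\text{and}\qquad H_\pi=e_{i_p}\lambda_\pi .$$
To exclude degenerate instances, we assume that every facility lies on a route with $H_\pi>0$. Every $S_i$ is then unbounded. We also assume $0\in S_i$, since a single extra order does not affect long-run costs.

**Network classes.** In an *assembly system*, one facility has external demand and every other facility supplies exactly one facility. Serial systems are a special case. In a *distribution system*, every facility has at most one supplier. The number of *echelons* is the largest number of facilities on a directed path. Treewidth and minors refer to the underlying undirected graph, so assembly and distribution systems have treewidth 1.

### 1.2 Known results and open questions

**Power-of-2 policies.** Early work by Schwarz (1973) and by Crowston, Wagner and Williams (1973) concentrated on evenly spaced orders with integer ratios. Williams (1982) showed that integer ratios need not be optimal in assembly systems. Maxwell and Muckstadt (1985) developed nested power-of-2 policies. Roundy (1985, 1986) then proved that power-of-2 policies come within a factor $1/(\sqrt2\ln2)\approx1.0201$ of the best dynamic policy, and within $\sqrt{9/8}\approx1.0607$ in the fixed-base model. Federgruen, Queyranne and Zheng (1992) extended these bounds to submodular setup costs, and Teo and Bertsimas (2001) rederived them by randomized rounding. To our knowledge, they remain the best guarantees for the model above.

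**Approximation schemes.** Existing schemes concern two-level systems and restricted policies. Lu and Posner (1994) approximate the best integer-ratio policy for one warehouse and many retailers. Segev (2023, 2024) gives schemes for joint replenishment in which each commodity is ordered at evenly spaced times. Recent guarantees for stochastic demand (Hu, 2026) and time-varying demand (Levi, Perakis and Zhang, 2026) address different models.

**Hardness.** Arkin, Joneja and Roundy (1989) proved NP-hardness for several multi-echelon problems with time-varying demand. For constant demand, Schulz and Telha (2011) and Cohen-Hillel and Yedidsion (2018) used divisibility to prove hardness of joint replenishment with evenly spaced orders. We know of no inapproximability result for constant demand and unrestricted policies.

**Main open questions.** This leaves two questions.

- *Do serial, assembly and distribution systems admit approximation schemes against all dynamic policies?*
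- *Does the general acyclic model admit one?*

### 1.3 Main contributions

The answer to the first question is positive, for much wider classes of networks.

**Theorem 1.1.** *For any $\epsilon\in(0,1)$, in both models, a cyclic policy of cost at most $(1+\epsilon)\mathrm{OPT}$ can be computed deterministically:*

1. *in $2^{2^{\tilde O(1/\epsilon^2)}}\cdot|\mathcal I|^{O(1)}$ time for assembly systems;*
2. *in $n^{w\cdot 2^{\tilde O(1/\epsilon^2)}}\cdot|\mathcal I|^{O(1)}$ time for networks of treewidth at most $w\ge1$;*
3. *in polynomial time, for fixed $\epsilon$, $F$ and $L$, for networks that exclude the graph $F$ as a minor and have at most $L$ echelons.*

The answer to the second question is negative.

**Theorem 1.2.** *There is a constant $c>0$ such that, in both models, estimating $\mathrm{OPT}$ within a factor $1+c$ is NP-hard. This holds even with three echelons and $a_{ij}=1$ on every arc.*

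Together, the theorems give an exact classification.

**Corollary 1.3.** *Suppose that $\mathrm P\ne\mathrm{NP}$. Fix $L\ge3$ and a minor-closed class of graphs. The networks in this class with at most $L$ echelons admit a polynomial-time approximation scheme if and only if the class excludes some graph.*

These results determine when approximation schemes exist. They do not improve the ratio for arbitrary networks. The constant $c$ is very small, and the running times are of theoretical interest only.

**Technical highlights.** Our approach has some resemblance to the one with which Segev (2026) broke the factor 2 for economic warehouse lot scheduling. That paper applies power-of-2 rounding with a random offset to make cycles commensurate, and then lets a commodity order unevenly within the common cycle. Its analysis splits the commodities into geometric classes and compares each class with a near-optimal dynamic policy.

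We follow that paper in allowing uneven orders and comparing directly with dynamic policies. Here, powers of 2 determine only the cycle lengths, and the orders within a cycle are found by optimization. Section 2 recalls the classical lower bound, which we use to identify the time scale of each facility. Section 3 groups these scales into levels so that the cycle of one level is a single time slot of the next. The problem then splits into independent problems with a constant number of slots. Discarding a random sparse set of scales is the shifting technique of Hochbaum and Maass (1985) and Baker (1994), and widely separated frequency classes also appear in the joint replenishment schemes cited above. Section 4 solves the resulting problems by dynamic programming.

Section 5 turns pairwise synchronization into a source of hardness. Two facilities that order $p$ and $q$ times per cycle can share $\gcd(p,q)$ order times. Three suitably chosen pairs of frequencies have conflicting preferences, which lets us encode Max-Cut. Most of the proof is spent on showing that dynamic policies cannot escape this encoding.

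## 2 Background: Revisiting the Classical Lower Bound

This section restates ideas of Roundy (1986) and of Federgruen, Queyranne and Zheng (1992) in the form we need. Proofs appear in Appendix A.

### 2.1 Expressing costs through routes

Given order times $S=(S_i)_{i\in V}$, let $\lfloor t\rfloor_i$ be the last element of $S_i$ that is at most $t$. For a route $\pi=(i_1,\dots,i_p)$, define
$$\tau_\pi(t)=\lfloor\cdots\lfloor\lfloor t\rfloor_{i_1}\rfloor_{i_2}\cdots\rfloor_{i_p}.$$
This is the latest time at which $i_p$ can make a unit that travels along $\pi$ to meet demand at time $t$. Note that $\tau_\pi(t)\le\lfloor t\rfloor_i$ for every $i\in\pi$. Let
$$C(S,Z)=\sum_{i\in V}K_i\,|S_i\cap[0,Z)|+\sum_\pi H_\pi\int_0^Z\big(t-\tau_\pi(t)\big)\,dt .$$

**Lemma 2.1.** *Every policy with order times $S$ pays at least $C(S,Z)$ during $[0,Z)$. Moreover, there are order quantities for which equality holds at every $Z$ at which all facilities order.*

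We always use these quantities, so from now on a policy is specified by its order times.

### 2.2 Reference intervals

For $T\in\mathbb R_{>0}^V$, let $T_\pi=\max_{i\in\pi}T_i$ and
$$\Phi(T)=\sum_{i\in V}\frac{K_i}{T_i}+\frac12\sum_\pi H_\pi T_\pi .$$
The minimum of $\Phi$ is the classical lower bound on $\mathrm{OPT}$.

**Lemma 2.2.** *In polynomial time, we can compute a vector $T$ of integer powers of 2 with $\Phi(T)\le2\,\mathrm{OPT}$. In the fixed-base model, we can also ensure that $T_i\ge1$ for all $i$. For any number $y$, the sum of $H_\pi$ over routes with $T_\pi=y$ can be computed in polynomial time.*

We fix this vector $T$ for the rest of the algorithm. The quantity $\Phi(T)$ will serve only to bound error terms, so the factor 2 is harmless.

## 3 Structural Decomposition and Algorithmic Roadmap

This section applies to every acyclic network. We treat the variable-base model first and list the changes for the fixed-base model in Section 3.4.

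### 3.1 Levels

We may assume that $\epsilon=2^{-r}$ for an integer $r\ge1$. Set $M=2r/\epsilon^2$ and $N=2^M$. For an offset $\theta\in\{0,\dots,M-1\}$ and each integer $k$, let $g_k=2^{\theta+kM}$, so that $g_{k+1}=Ng_k$. A power of 2, say $y$, is called

- *$k$-marginal* if $\epsilon g_k<y<g_k/\epsilon$;
- *$k$-central* if $g_k/\epsilon\le y\le\epsilon g_{k+1}$.

Every power of 2 belongs to exactly one category. In increasing order, the categories run $k$-marginal, $k$-central, $(k+1)$-marginal, and so on.

A facility $i$ takes the category of $T_i$, and a route $\pi$ takes the category of $T_\pi$. Let $V_k$ and $\Pi_k$ be the sets of $k$-central facilities and routes. Thus a route is in $\Pi_k$ exactly when it contains a facility of $V_k$ and none of a higher category. Let $\Phi_k$ be the contribution of $V_k$ and $\Pi_k$ to $\Phi(T)$, and let $\Phi_{\rm marg}$ be the contribution of all marginal facilities and routes.

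For a uniformly random offset, each power of 2 is marginal with probability $(2r-1)/M\le\epsilon^2$. By trying all offsets, we find one with
$$\Phi_{\rm marg}\le\epsilon^2\,\Phi(T).\tag{1}$$

### 3.2 Synchronized policies

A *pattern* is a subset of the *slots* $\{0,\dots,N-1\}$ that contains $0$. A policy is *synchronized* if it has the following form.

- Every $k$-marginal facility orders exactly at the multiples of $g_k$.
- Every $i\in V_k$ has a pattern $P_i$, and orders at the times $(aN+s)g_k$ for all $s\in P_i$ and all integers $a\ge0$.

Such policies are cyclic and have the following property.

> $(\star)$ A facility whose category is $k$-marginal or lower orders at every multiple of $g_k$.

**The level problems.** For a route $\pi$ and a slot $s$, define $\sigma_\pi(s)$ as follows. Start with $s$ and walk along $\pi$. At each facility $i\in V_k$, replace the current slot by the largest element of $P_i$ that does not exceed it. The *level-$k$ problem* is to choose patterns for $V_k$ that minimize
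$$c_k(P)=\sum_{i\in V_k}\frac{K_i|P_i|}{Ng_k}+g_k\sum_{\pi\in\Pi_k}H_\pi\left(\frac12+\frac1N\sum_{s=0}^{N-1}\big(s-\sigma_\pi(s)\big)\right).$$
Let $c_k^*$ be its optimum. Different levels share no variables, and at most $n$ levels are nonempty.

**Theorem 3.1 (Level Synchronization).**

1. *The synchronized policy with patterns $P$ costs at most $\sum_k c_k(P)+\epsilon\,\Phi(T)$.*
2. $\sum_k c_k^*\le\mathrm{OPT}+2\epsilon\,\Phi(T)$.

In particular, every acyclic network has a near-optimal policy in which each facility repeats a pattern of constant size. The remaining ingredient is proved in Section 4.

**Lemma 3.2.** *In each case of Theorem 1.1, and within the time stated there, we can compute patterns with $c_k(P)\le c_k^*+4\epsilon\,\Phi_k$.*

**Resulting approximation guarantee.** We apply Lemma 3.2 to each nonempty level. By Theorem 3.1 and Lemma 2.2, the resulting policy costs at most
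$$\sum_k c_k(P)+\epsilon\,\Phi(T)\le\mathrm{OPT}+7\epsilon\,\Phi(T)\le(1+14\epsilon)\,\mathrm{OPT}.$$
Rescaling $\epsilon$ proves Theorem 1.1. Appendix A.3 shows how to compute the quantity of any given order in polynomial time.

### 3.3 Proof of Theorem 3.1

**Cost of a synchronized policy.** By Lemma 2.1, it suffices to evaluate $C(S,Z)/Z$ when $Z$ is a common multiple of all cycle lengths.

A $k$-marginal facility pays $K_i/g_k\le K_i/(\epsilon T_i)$ per unit of time. On a $k$-marginal route, every facility orders at all multiples of $g_k$, by $(\star)$. Hence the average of $t-\tau_\pi(t)$ is at most $g_k/2\le T_\pi/(2\epsilon)$. By (1), all marginal terms together cost at most $\Phi_{\rm marg}/\epsilon\le\epsilon\,\Phi(T)$.

Now take $\pi\in\Pi_k$ and a time $t\in[(aN+s)g_k,(aN+s+1)g_k)$, where $s$ is a slot. By $(\star)$, the facilities that precede the first $k$-central facility of $\pi$ keep the current time within this interval. The first $k$-central facility moves it to a multiple of $g_k$. From then on, facilities outside $V_k$ leave it unchanged, again by $(\star)$. Therefore
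$$\tau_\pi(t)=(aN+\sigma_\pi(s))\,g_k,$$
and $V_k$ and $\Pi_k$ contribute exactly $c_k(P)$. This proves item 1.

**Comparison with a dynamic policy.** Let $S$ be the order times of an arbitrary policy. Fix a level $k$, write $g=g_k$, and consider a window $W=[t_0,t_0+Ng)$ whose start is a multiple of $Ng$. For $t\in W$, let $s(t)=\lfloor(t-t_0)/g\rfloor$. For each $i\in V_k$, define the pattern
$$P_i=\{0\}\cup\{s(t):t\in S_i\cap W\}.$$
We claim that every route $\pi$ and every $t\in W$ satisfy
$$t_0+g\,\sigma_\pi(s(t))\ \ge\ g\lfloor\tau_\pi(t)/g\rfloor .\tag{2}$$

We argue by induction along $\pi$. Before the first facility, the two sides are equal. A facility outside $V_k$ leaves the left side unchanged and cannot increase the right side. Suppose that a facility $i\in V_k$ moves the current time from $t'$ to $t''=\lfloor t'\rfloor_i$. If $t''<t_0$, then (2) holds because the left side is always at least $t_0$. Otherwise $s(t'')\in P_i$, and $s(t'')\le s(t')$, which by induction is at most the current slot. The new slot is therefore at least $s(t'')$, as required.

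The quantity $Ng\cdot c_k(P)$ equals
$$\sum_{i\in V_k}K_i|P_i|+\sum_{\pi\in\Pi_k}H_\pi\int_W\big(t-t_0-g\,\sigma_\pi(s(t))\big)\,dt .$$
Here $|P_i|\le|S_i\cap W|+1$, and by (2) each integrand is at most $t-\tau_\pi(t)+g$.

Let $Z$ be a multiple of $g_{k+1}$ for all nonempty levels $k$, and let $C_k(S,Z)$ be the part of $C(S,Z)$ due to $V_k$ and $\Pi_k$. Averaging over the windows in $[0,Z)$ gives
$$c_k^*\le\frac{C_k(S,Z)}{Z}+\sum_{i\in V_k}\frac{K_i}{g_{k+1}}+g_k\sum_{\pi\in\Pi_k}H_\pi\le\frac{C_k(S,Z)}Z+2\epsilon\,\Phi_k .\tag{3}$$
The last step uses $T_i\le\epsilon g_{k+1}$ and $g_k\le\epsilon T_\pi$. Summing over $k$, letting $Z\to\infty$ and applying Lemma 2.1 proves item 2. $\qquad\square$

### 3.4 The fixed-base model

We keep the same categories. Wherever $g_k$ serves as a slot length, a cycle length or an ordering interval, we replace it by $\max\{g_k,1\}$. All order times are then integers, and $(\star)$ still holds. Since $T_i\ge1$, the bounds on marginal facilities and routes remain valid.

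A nonempty level with $g_k<1$ now has $g_{k+1}\le N$ slots of length 1. For this level, $\tau_\pi(t)$ is an integer in (2), so the term $g_k\sum_\pi H_\pi$ disappears from (3). The only property of the slot length $g$ used in Section 4 is that $g\le T_\pi$ for $\pi\in\Pi_k$, which still holds. Theorem 3.1 and Lemma 3.2 therefore carry over.

## 4 Solving the Level Problems

We now prove Lemma 3.2. Fix a level $k$ with slot length $g$, and delete all facilities of higher categories. Give each remaining facility outside $V_k$ the full pattern $\{0,\dots,N-1\}$, at no cost. We will use the bound
$$g\sum_{\pi\in\Pi_k}H_\pi\le2\Phi_k .\tag{4}$$

### 4.1 Assembly systems

In an assembly system, at most one route $\pi$ ends at any facility $v$. Label $v$ by its pattern and by the map $\sigma_\pi$. There are at most $2^NN^N$ labels. The map of $v$ is determined by its pattern and by the map of the facility it supplies. Moreover, $c_k$ is a sum of terms that each depend on one label. Dynamic programming on the tree finds optimal patterns in $N^{O(N)}|\mathcal I|^{O(1)}$ time, which proves case 1.

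### 4.2 Networks of bounded treewidth

In general, exponentially many routes can end at a facility, so we aggregate them.

**Aggregating routes.** Let $U_v$ be the total flow rate of the routes in $\Pi_k$ that end at $v$. These numbers do not depend on the patterns and are computed in one pass over the network. For $v\in V_k$, $U_v$ is the flow rate of all remaining routes that end at $v$. For other facilities, $U_v=\sum_j a_{vj}U_j$. A facility with $U_v=0$ is ignored from now on, and gets the pattern $\{0\}$ if it is central. For the others, define
$$p_v(s)=\frac1{NU_v}\sum_{\pi\in\Pi_k\text{ ending at }v}\lambda_\pi\,\big|\{s':\sigma_\pi(s')\le s\}\big|\ \in[0,1].$$
Since $s'-\sigma_\pi(s')$ counts the slots $s$ with $\sigma_\pi(s')\le s<s'$, we have
$$c_k(P)=\sum_{i\in V_k}\frac{K_i|P_i|}{Ng}+g\sum_v e_vU_v\left(\frac12+\sum_{s=0}^{N-1}\Big(p_v(s)-\frac{s+1}N\Big)\right).\tag{5}$$

Let $\nu_v(s)$ be the slot just before the first element of $P_v$ that exceeds $s$, with $\nu_v(s)=N-1$ if there is no such element. Facility $v$ moves a slot into $\{0,\dots,s\}$ exactly when that slot is at most $\nu_v(s)$.

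Put $\mu_{vj}=a_{vj}U_j/U_v$ and $\mu_v=1-\sum_j\mu_{vj}\ge0$. Then $\mu_v$ is the share of $U_v$ carried by routes on which $v$ is the first central facility. No slot has been changed on such a route before it reaches $v$. Hence
$$p_v(s)=\mu_v\cdot\frac{\nu_v(s)+1}N+\sum_j\mu_{vj}\,p_j(\nu_v(s)).\tag{6}$$
In particular, $c_k(P)$ can be evaluated in polynomial time.

**Rounding.** Let $\eta=\epsilon/(Nn^2)$. Define $\tilde p_v$ by recursion (6), with each of its at most $n$ summands rounded up to a multiple of $\eta$. Each step introduces an error of at most $n\eta$. It does not amplify earlier errors, because $\sum_j\mu_{vj}\le1$. As the recursion has depth at most $n$,
$$0\le\tilde p_v(s)-p_v(s)\le n^2\eta=\epsilon/N .$$
Let $\tilde c_k$ be expression (5) with $\tilde p$ in place of $p$. Since $\sum_v e_vU_v=\sum_{\pi\in\Pi_k}H_\pi$, inequality (4) yields
$$0\le\tilde c_k(P)-c_k(P)\le2\epsilon\,\Phi_k$$
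for all $P$. It therefore suffices to minimize $\tilde c_k$ exactly.

**The dynamic program.** Label $v$ by the pair $(P_v,\tilde p_v)$. Every coordinate of $\tilde p_v$ is a multiple of $\eta$ in $[0,2]$, and $\tilde c_k$ is a sum of terms that each depend on one label. A labeling is valid when, for each $v$, the vector $\tilde p_v$ equals a term depending on $P_v$ plus one term for each arc $(v,j)$. The term of an arc depends only on the labels of its endpoints.

Compute a nice tree decomposition of width $O(w)$ in which every arc is introduced exactly once (Cygan et al., 2015, Ch. 7). A table entry specifies, for each facility in the bag, its label and the sum of the terms of its outgoing arcs introduced so far. The entry stores the least total cost of the facilities already forgotten. The transitions are as follows.

- A newly introduced facility takes any allowed label, with sum zero.
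- Introducing an arc $(v,j)$ adds its term to the sum of $v$.
- A join combines entries with equal labels and adds their sums and costs.
- Forgetting $v$ checks its rounded recursion and pays its term of $\tilde c_k$.

All terms are nonnegative, so sums with a coordinate above 2 can be discarded. Each table then has $(Nn/\epsilon)^{O(wN)}$ entries. As $N=2^{\tilde O(1/\epsilon^2)}$, this proves case 2, with additive error $2\epsilon\,\Phi_k$.

### 4.3 Minor-free networks

We use the following result of Demaine, Hajiaghayi and Kawarabayashi (2005). For every fixed graph $F$, there is a constant $c_F$ such that, for every integer $q\ge2$, the vertices of an $F$-minor-free graph can be partitioned in polynomial time into $q$ sets, the deletion of any one of which leaves treewidth at most $c_Fq$.

Take $q=LN/\epsilon$. For each part $Q$, give the central facilities of $Q$ the pattern $\{0\}$, and apply Section 4.2 to the network without $Q$. Return the best of these $q$ solutions.

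The facilities in $Q$ pay the least possible setup cost, and the routes that avoid $Q$ are optimized up to an error of $2\epsilon\,\Phi_k$. A route that meets $Q$ contributes at most $NgH_\pi$. Each route meets at most $L$ parts. So for some $Q$, the routes that meet it contribute at most
$$\frac Lq\cdot Ng\sum_{\pi\in\Pi_k}H_\pi\le2\epsilon\,\Phi_k ,$$
by (4). This proves case 3 and completes the proof of Lemma 3.2. $\qquad\square$

## 5 Proof of the Hardness Theorem

For an assignment $z$ of the vertices of a graph to two sides, let $\mathrm{uncut}(z)$ be the number of edges whose endpoints lie on the same side. Max-Cut is APX-hard (Papadimitriou and Yannakakis, 1991; Arora et al., 1998). Thus there is a rational $\gamma_0\in(0,1)$ such that it is NP-hard to estimate $\min_z\mathrm{uncut}(z)$ within additive error $\gamma_0m_0$ in graphs with $m_0$ edges.

Given such a graph, delete its isolated vertices and replace each edge by a path with three edges. This does not change the minimum, which we denote by $u^*$. Call the new graph $\Gamma$, and let $m=3m_0$ be its number of edges. The original vertices have type I, and the two inner vertices of each path have types II and III. Let $\Delta_v$ be the degree of $v$ in $\Gamma$.

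### 5.1 The pairwise synchronization gadget

The side $z_v\in\{0,1\}$ of a vertex is encoded by a frequency $q_v$. For sides $0$ and $1$ respectively, the frequencies are $(2,3)$ for type I, $(5,4)$ for type II, and $(6,5)$ for type III. Let $k_v\in\{2,4,5\}$ be the smaller frequency of $v$, so that its options are $k_v$ and $k_v+1$.

The number of points in $[0,1)$ that are multiples of $1/p$ or of $1/q$ is $\omega(p,q)=p+q-\gcd(p,q)$. The table lists $\omega(q_u,q_v)$ for an edge $f=\{u,v\}$, for each value of $(z_u,z_v)$. It also defines a cost $K_f$.

| Types of $u,v$ | $(0,0)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ | $K_f$ | $K_f\,\omega-\mathbf 1[z_u=z_v]$ |
|---|---|---|---|---|---|---|
| I, II | 6 | 4 | 7 | 6 | $2$ | $11+3z_u-3z_v$ |
| II, III | 10 | 5 | 8 | 8 | $2/5$ | $3+z_u/5-z_v$ |
| III, I | 6 | 6 | 6 | 7 | $2$ | $11+z_u+z_v$ |

The last column is affine in the sides, and each $q_v$ is affine in $z_v$ with slope $\pm1$. Hence there are constants $\alpha_{f,u},\alpha_{f,v}\in[-3,3]$ and $\beta_f$ such that
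$$K_f\,\omega(q_u,q_v)=\mathbf 1[z_u=z_v]+\alpha_{f,u}q_u+\alpha_{f,v}q_v+\beta_f\ \le\ 14.\tag{7}$$
Let $\alpha_v\in[-3,3]$ be the average of $\alpha_{f,v}$ over the edges $f$ incident to $v$.

### 5.2 The network

We use the constants
$$\gamma=\frac{\gamma_0}{15},\qquad A=10^7,\qquad \xi=\frac{\gamma}{60A},\qquad R=\frac{100A}{\xi^2}.$$
The network has three echelons, and $a_{ij}=1$ on every arc.

- The *clock* is a facility $0$ with $K_0=mR$ and $e_0=R$.
- Each vertex $v$ is a facility supplied by the clock, with $K_v=\Delta_v(A-\alpha_v)$ and $e_v=2Ak_v(k_v+1)$.
- Each edge $f$ is a facility supplied by its two endpoints, with setup cost $K_f$ and $e_f=0$.

Edge facilities have demand rate 1, and the others have no external demand. For each incidence $v\in f$, the route $(f,v)$ has holding rate $e_v$, and the route $(f,v,0)$ has holding rate $R$. The remaining routes have holding rate zero.

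Let $B=\sum_v\Delta_vA(2k_v+1)+\sum_f\beta_f$. By (7), every assignment $z$ satisfies
$$\sum_v\Delta_v\big(A(2k_v+1)-\alpha_vq_v\big)+\sum_{f=\{u,v\}}K_f\,\omega(q_u,q_v)=B+\mathrm{uncut}(z).\tag{8}$$
The left side shows that $0\le B+u^*\le23Am$.

**Lemma 5.1.** $\ 2mR+B+u^*-4\gamma m\le\mathrm{OPT}\le2mR+B+u^*$.

This lemma implies Theorem 1.2. Since $\mathrm{OPT}\le3mR$, an estimate within a factor $1+\gamma/(3R)$ has additive error at most $\gamma m$. It therefore determines $u^*$ within $5\gamma m=\gamma_0m_0$. The policy that attains the upper bound orders only at multiples of $1/60$. Taking $1/60$ as the unit of time gives the same conclusion in the fixed-base model.

### 5.3 Analysis

**The upper bound.** Take an optimal assignment. Let the clock order at the integers, each vertex $v$ at the multiples of $1/q_v$, and each edge whenever one of its endpoints orders. The clock and the routes ending at it cost $2mR$ per unit of time. A vertex and the routes ending at it cost
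$$\Delta_v\Big((A-\alpha_v)q_v+\frac{Ak_v(k_v+1)}{q_v}\Big)=\Delta_v\big(A(2k_v+1)-\alpha_vq_v\big).$$
An edge costs $K_f\,\omega(q_u,q_v)$. By (8), the total is $2mR+B+u^*$.

**The lower bound.** Consider an arbitrary policy. A *clock interval* is a half-open interval between consecutive orders of the clock. Take one such interval, and shift time so that it becomes $J=[0,\ell)$. Let $o_i$ be the number of orders that facility $i$ places in $J$. The contribution of $J$ to $C(S,Z)$ is
$$mR(1+\ell^2)+\rho(J)=2mR\,\ell+mR(\ell-1)^2+\rho(J),$$
where
$$\rho(J)=\sum_vK_vo_v+\sum_fK_fo_f+\sum_f\sum_{v\in f}\int_J\Big(e_v\big(t-\tau_{(f,v)}(t)\big)-R\,\tau_{(f,v,0)}(t)\Big)dt .$$
Note that $\rho(J)\ge0$, since $\tau_{(f,v,0)}(t)\le0$ on $J$. Call $J$ *regular* if $|\ell-1|\le\xi$. The next lemma is proved in Section 5.4.

**Lemma 5.2.** *If $J$ is regular and does not immediately follow an irregular clock interval, then $\rho(J)\ge B+u^*-2\gamma m$.*

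For an interval covered by this lemma, $|\ell-1|\le\xi$ and $B+u^*\le23Am$ give
$$\rho(J)\ge\ell(B+u^*)-3\gamma m\ge\ell\,(B+u^*-4\gamma m).$$
An irregular interval has $(\ell-1)^2\ge\xi^2(\ell+2)/4$, and so
$$mR(\ell-1)^2\ge25Am(\ell+2)\ge(\ell+2)(B+u^*).$$
This surplus pays for the interval itself at rate $B+u^*$. It also pays for the next interval if that one is regular, because a regular interval has length at most 2.

Summing over clock intervals, we obtain $C(S,Z)\ge Z\,(2mR+B+u^*-4\gamma m)$ at every order time $Z$ of the clock. By Lemma 2.1, this proves Lemma 5.1. $\qquad\square$

### 5.4 Proof of Lemma 5.2

**Splitting the cost.** Let $x_i$ be the time of the first order of facility $i$ in $J$, with $x_i=\ell$ if there is none. If $v\in f$ and $0\le t<\max\{x_v,x_f\}$, then $\tau_{(f,v)}(t)<0$. In this case $J$ is not the first clock interval, and its predecessor is regular, so $\tau_{(f,v,0)}(t)\le-1/2$. Hence
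$$-R\int_J\tau_{(f,v,0)}(t)\,dt\ \ge\ \frac R4\,(x_v+x_f).$$
It follows that $\rho(J)\ge\sum_v\Delta_vE_v+\sum_fE_f$, where
$$E_v=(A-\alpha_v)\,o_v+e_v\int_J\big(t-\lfloor t\rfloor_v\big)\,dt+\frac R4x_v,$$
$$E_f=K_fo_f+\sum_{v\in f}e_v\int_J\big(\lfloor t\rfloor_v-\tau_{(f,v)}(t)\big)\,dt+\frac R2x_f .$$
All terms in these expressions are nonnegative.

Let $\delta=1/100$. Call a vertex $v$ *tidy* if $o_v\in\{k_v,k_v+1\}$ and, for $j=0,\dots,o_v-1$, its $(j+1)$-th order in $J$ lies within $\delta$ of $j/o_v$.

**Claim 5.3.** *If $v$ is tidy, then $E_v\ge A(2k_v+1)-\alpha_vo_v-\gamma$. Otherwise, $E_v\ge A(2k_v+1)+100$.*

*Proof.* Write $o=o_v$ and $k=k_v$. If $o=0$, then $x_v\ge1/2$ and $E_v\ge R/8$, which suffices.

Suppose that $o\ge1$. Let $y_1,\dots,y_o$ be the lengths of the parts into which the orders of $v$, other than the first, divide $J$. Then
$$\int_J\big(t-\lfloor t\rfloor_v\big)\,dt\ \ge\ \frac12\sum_jy_j^2-\ell x_v=\frac{\ell^2}{2o}+\frac12\sum_j\Big(y_j-\frac\ell o\Big)^2-\ell x_v .$$
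We have $12A\le e_v\le60A$, as well as $\ell^2\ge1-2\xi$ and $e_v\ell\le R/8$. Also,
$$o+\frac{k(k+1)}o=2k+1+\frac{(o-k)(o-k-1)}o.$$
Together, these facts give
$$E_v\ \ge\ A(2k+1)-\alpha_vo-\gamma+A\,\frac{(o-k)(o-k-1)}o+6A\sum_j\Big(y_j-\frac\ell o\Big)^2+\frac R8x_v .\tag{9}$$
The last three terms are nonnegative, which proves the first assertion. If $v$ is not tidy, one of the following holds.

- $o\notin\{k,k+1\}$. Since $k\le5$, we have $(o-k)(o-k-1)\ge o^2/25$. The right side of (9) exceeds $A(2k+1)$ by at least $Ao/25-3o-1\ge100$.
- $o\in\{k,k+1\}$ and $x_v>\delta$. The last term of (9) is at least $R/800\ge300$.
- $o\in\{k,k+1\}$ and $|y_1+\dots+y_j-j/o|>\delta$ for some $1\le j<o$. Then $j\le5$ and $|\sum_{i\le j}(y_i-\ell/o)|\ge\delta/2$. By Cauchy–Schwarz, the second-to-last term of (9) is at least $6A\delta^2/20=300$.

In the last two cases, $\alpha_vo+\gamma\le19$, and the claim follows. $\square$

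**Claim 5.4.** *If both endpoints of $f=\{u,v\}$ are tidy, then $E_f\ge K_f\,\omega(o_u,o_v)$.*

*Proof.* Consider the $\omega(o_u,o_v)$ points $b\in[0,1)$ that are multiples of $1/o_u$ or of $1/o_v$. Their denominators are at most 6, so any two of them are at least $1/30>3\delta$ apart. The windows $[b-\delta,b+2\delta)\cap J$ are therefore disjoint. If $f$ orders in every window, we are done. Otherwise, by (7), it suffices to show that $E_f\ge14$.

If $f$ misses the window of $b=0$, then $x_f\ge2\delta$ and $E_f\ge R\delta\ge14$.

Suppose that $f$ misses the window of some $b>0$, say a multiple of $1/o_v$. Then $v$ orders at a time $s$ with $|s-b|\le\delta$. Its preceding order is at least $1/6-2\delta\ge1/10$ earlier. For $t\in[s,s+\delta)$, we have $\lfloor t\rfloor_f<s\le\lfloor t\rfloor_v$, and so $\lfloor t\rfloor_v-\tau_{(f,v)}(t)\ge1/10$. Thus $E_f\ge e_v\delta/10\ge14$. $\square$

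**Putting the claims together.** Assign each tidy vertex to the side for which $q_v=o_v$, and assign the other vertices arbitrarily. For a vertex that is not tidy, Claim 5.3 and $|\alpha_vq_v|\le18$ give
$$\Delta_vE_v\ge\Delta_v\big(A(2k_v+1)-\alpha_vq_v\big)+14\Delta_v .$$
By (7), the last term covers $K_f\,\omega$ for all edges incident to $v$. Claim 5.4 covers the remaining edges. Since $\sum_v\Delta_v=2m$, identity (8) yields
$$\rho(J)\ge B+\mathrm{uncut}(z)-2\gamma m\ge B+u^*-2\gamma m.\qquad\square$$

## 6 Concluding Remarks

Approximation schemes exist for the classical multi-echelon structures and, unless $\mathrm P=\mathrm{NP}$, do not exist for general networks. Three directions remain open.

**The threshold for general networks.** Our hardness factor is far below $1/(\sqrt2\ln2)$. By Theorem 3.1, an algorithm for the level problems yields an algorithm with essentially the same ratio for the original problem. These finite problems are therefore a natural setting in which to look for the exact threshold.

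**Shallow and deep networks.** Theorem 1.2 uses three echelons, and we do not know whether two suffice. We also do not know whether planar networks of unbounded depth admit a scheme, since a long route can meet every part of the partition in Section 4.3.

**Faster schemes.** For assembly systems, the exponent of our running time does not depend on $\epsilon$. It would be interesting to achieve this for distribution systems, and to reduce the number of slots to a polynomial in $1/\epsilon$.

## Appendix A Additional Proofs from Sections 2 and 3

### A.1 Proof of Lemma 2.1

Let $D_i$ be the total flow rate of the routes that end at $i$, so that $D_i=d_i+\sum_ja_{ij}D_j$. By the definition of echelon rates,
$$\sum_ih_iI_i(t)=\sum_ie_i\big(X_i(t)-D_it\big).$$
Writing $|\cdot|$ for length, define
$$X_i^*(t)=\sum_{\pi\text{ ending at }i}\lambda_\pi\,\big|\{s\ge0:\tau_\pi(s)\le t\}\big|.$$
Let $t^+$ be the first order time of $i$ after $t$. Since $\lfloor t'\rfloor_i\le t$ exactly when $t'<t^+$, we have
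$$X_i^*(t)=\lim_{t'\uparrow t^+}\Big(d_it'+\sum_ja_{ij}X_j^*(t')\Big).\tag{10}$$
Thus $X^*$ is feasible and changes only at order times.

Any feasible $X$ is constant on $[t,t^+)$ at facility $i$, so it satisfies (10) with "$\ge$" in place of "$=$". Induction from customers to suppliers gives $X\ge X^*$.

Finally,
$$X_i^*(t)-D_it=\sum_{\pi\text{ ending at }i}\lambda_\pi\,\big|\{s:\tau_\pi(s)\le t<s\}\big|.$$
Integrating the term of $\pi$ over $t\in[0,Z)$ gives at least $\lambda_\pi\int_0^Z(s-\tau_\pi(s))\,ds$. If all facilities order at $Z$, then $\tau_\pi(s)\ge Z$ for every $s\ge Z$, and equality holds. $\qquad\square$

### A.2 Proof of Lemma 2.2

**The lower bound.** Take any policy and an integer $Z\ge1$. Suppose that facility $i$ places $o_i$ orders in $[0,Z)$. For each route $\pi$ containing $i$, convexity gives
$$\int_0^Z\big(t-\tau_\pi(t)\big)\,dt\ge\int_0^Z\big(t-\lfloor t\rfloor_i\big)\,dt\ge\frac{Z^2}{2o_i}.$$
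With $T_i=Z/o_i$, it follows that $C(S,Z)/Z\ge\Phi(T)$. In the fixed-base model, these values satisfy $T_i\ge1$. Rounding each $T_i$ up to a power of 2 at most doubles $\Phi$. It therefore suffices to minimize $\Phi$ over powers of 2, restricted to $T_i\ge1$ in the fixed-base model.

**The minimization.** For $Y\subseteq V$, let $\psi(Y)$ be the total holding rate of the routes that meet $Y$. This is a coverage function, and hence submodular. It can be evaluated in polynomial time, because the routes that avoid $Y$ have total holding rate $\sum_ie_iD_i$, computed in the network without $Y$.

Let $\Phi_1=\Phi(1,\dots,1)$. A minimizer satisfies $K_i/\Phi_1\le T_i\le2\Phi_1/\psi(\{i\})$, so its exponents lie in a range $[x_0,x_1]$ of polynomial size. In the fixed-base model, we take $x_0=0$. Writing $Y_x=\{i:T_i\ge2^x\}$, we have
$$\Phi(T)=\text{const}+\sum_{x=x_0+1}^{x_1}\Big(2^{x-2}\,\psi(Y_x)-2^{-x}\sum_{i\in Y_x}K_i\Big).$$
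This is a submodular function of the set $\{(i,x):i\in Y_x\}$. The constraints $Y_{x+1}\subseteq Y_x$ define a family of sets that is closed under union and intersection. Submodular functions can be minimized over such families in polynomial time (Schrijver, 2003, Ch. 49).

Lastly, the routes with $T_\pi=2^x$ have total holding rate $\psi(Y_x)-\psi(Y_{x+1})$. $\qquad\square$

### A.3 Computing order quantities

For $t>0$, let $\lceil t\rceil_i$ be the first order time of $i$ that is at least $t$, and let $X_i^-(t)$ be the quantity that $i$ orders before time $t$. By (10),
$$X_i^-(t)=d_i\lceil t\rceil_i+\sum_ja_{ij}X_j^-(\lceil t\rceil_i).$$
Consider a synchronized policy. For each $k$ such that some facility is $k$-marginal or $k$-central, take the multiples of $g_k$ between $t$ and the first multiple of $g_{k+1}$ that is at least $t$. Let $\Omega$ be the union of these sets, so that $|\Omega|\le n(N+1)$.

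The set $\Omega$ contains $\lceil t\rceil_i$ for every $i$. It is also closed under each map $\lceil\cdot\rceil_i$. Indeed, if $i$ belongs to level $k$, this map fixes the points of higher levels by $(\star)$, and sends all other points of $\Omega$ to points of level $k$.

The recursion can therefore be evaluated with a table indexed by $V\times\Omega$. The quantity of an order placed at time $t$ is $X_i^-(t^+)-X_i^-(t)$, where $X_i^-(0)=0$. The same argument applies in the fixed-base model, with $\max\{g_k,1\}$ in place of $g_k$.
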